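# Sharp survival asymptotics for the random string and other Gaussian fields among Poisson traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Donsker–Varadhan theorem for Gaussian fields that needs no Markov property. Under a local roughness condition, the cost of surviving among Poisson traps is asymptotic to the cost of staying in one trap-free ball. For the random string of length $J$ observed up to time $T$, this gives the full annealed phase diagram with exact constants, including a new phase with exponent $(TJ)^{d/(d+6)}$. We also find the quenched asymptotics, which for hard traps depend on the homotopy class of the initial loop. Along the way we prove that the additive stochastic heat equation has a space-time small-ball constant.

## 1. Introduction

### 1.1 The model

Let $d\ge1$. Write $B_r$ for the closed ball of radius $r$ about $0\in\mathbb R^d$, and set $\omega=|B_1|$. Let $\lambda$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $B_1$. The traps form a Poisson process $\eta$ of intensity $\nu>0$, with law $\mathbb P$ and expectation $\mathbb E$.

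Let $\mathcal T$ be a compact metric space with a finite measure $\mu$. A continuous map $u:\mathcal T\to\mathbb R^d$ is given one of two weights:

- **Hard traps:** $w_\eta(u)=1\{u(\mathcal T)\cap(\eta+B_a)=\emptyset\}$.
- **Soft traps:** $w_\eta(u)=\exp\big(-\int\sum_{y\in\eta}H(u(z)-y)\,\mu(dz)\big)$, where $H$ vanishes outside $B_a$ and $H\ge h1_{B_b}$.

In both cases, for some $a,b,h>0$,
$$1\{u(\mathcal T)\cap(\eta+B_a)=\emptyset\}\le w_\eta(u)\le \exp\big(-h\,\mu\{z:u(z)\in\eta+B_b\}\big).\tag{1}$$
If $u$ is random and independent of $\eta$, with law $P$ and expectation $E$, the quenched and annealed survival probabilities are
$$S_\eta=E\,w_\eta(u),\qquad S=\mathbb E S_\eta .$$
For hard traps, $S=Ee^{-\nu|\mathscr S|}$, where $\mathscr S=u(\mathcal T)+B_a$ is the sausage.

The *random string* is the solution of
$$\partial_tu=\tfrac12\partial_x^2u+\dot W,\qquad u(0,\cdot)=u_0,$$
on $\mathcal T=[0,T]\times\mathbb T_J$. Here $\mathbb T_J=\mathbb R/J\mathbb Z$, the measure $\mu$ is Lebesgue measure, and $\dot W$ is $\mathbb R^d$-valued space-time white noise.

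### 1.2 Previous results

For Brownian motion, the annealed asymptotics are due to Donsker and Varadhan [7] and the quenched asymptotics to Sznitman [18].

For the string with $d\ge2$, Athreya, Joseph and Mueller [1] obtained, for hard traps,
$$c\exp\Big(-C(T/J)^{\frac d{d+2}}\Big)\le S\le C\exp\Big(-\frac{c\,(T/J^2)^{\frac d{d+2}}}{1+\log J}\Big).$$
Their lower bound requires $T\ge CJ^{(d+4)/2}$, and their upper bound for soft traps is weaker. They leave open the correct dependence on $J$, large deviations of the sausage volume, and the quenched problem, in which they expect topology to matter.

In [2] the same authors treat hard traps with $T$ fixed, $J\to\infty$ and $u_0$ a Brownian bridge. They obtain
$$cJ^{\frac d{d+2}}e^{-C\sqrt{\log J}}\le-\log S\le CJ^{\frac d{d+2}}.$$
We quote this for fixed $T$ only. The right side is stated in [2] in terms of $J/\sqrt T$, but $S$ decreases in $T$, so the constant there must depend on $T$.

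In [3] they show that $-\log P(\sup|u|\le\varepsilon)$ is of order $TJ\varepsilon^{-6}$, and ask whether a limiting constant exists.

To our knowledge, no exact survival constant and no quenched asymptotics were known for the string.

### 1.3 New results

The first theorem answers the question of [3] for additive noise.

**Theorem 1 (small-ball constant).** There is $\kappa=\kappa(d)\in(0,\infty)$ such that, for $u_0=0$ and all $T,J>0$,
$$\lim_{\varepsilon\to0}\varepsilon^6\log P\big(\sup\nolimits_{\mathcal T}|u|\le\varepsilon\big)=-\kappa TJ .$$

For $\alpha,k>0$ put
$$\chi(\alpha,k)=\min_{r>0}\big(\nu\omega r^d+kr^{-\alpha}\big)=\frac{d+\alpha}{\alpha}(\nu\omega)^{\frac\alpha{d+\alpha}}\Big(\frac{\alpha k}d\Big)^{\frac d{d+\alpha}}.$$
We write $A\ll B$ when $A/B\to0$.

**Theorem 2 (annealed phase diagram).** Let the traps be hard or soft. Let $u_0$ be zero or an independent standard Brownian bridge. Let $T,J\ge1$ with $TJ\to\infty$.

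**(I)** If $T\gg J^{(d+4)/2}$, then $-\log S\sim\chi(2,\lambda)\,(T/J)^{d/(d+2)}$.

**(II)** If $J^{4/(d+2)}\ll T\ll J^{(d+4)/2}$, then $-\log S\sim\chi(6,\kappa)\,(TJ)^{d/(d+6)}$.

**(III)** If $T\ll J^{4/(d+2)}$ and $u_0$ is the bridge, then $-\log S\sim\chi(2,\lambda)\,J^{d/(d+2)}$.

**(III′)** If $T\ll J^{4/(d+2)}$ and $u_0=0$, then
$$-\log S\sim\nu\omega\Big(2\sqrt{T/\pi}\,\log\frac{J}{T^{(d+2)/4}}\Big)^{d/2}.$$

For fixed $J$, (I) holds for every deterministic continuous $u_0$. For the bridge, with no relation assumed between $T$ and $J$,
$$-\log S\asymp (T/J)^{\frac d{d+2}}+(TJ)^{\frac d{d+6}}+J^{\frac d{d+2}}.\tag{2}$$

Each of (I), (II), (III) has the form $-\log S\sim\chi(\alpha,k)R_*^d$. This defines $\alpha$, $k$ and $R_*$ in that regime.

**Corollary 3 (large deviations of the sausage).** In regimes (I), (II) and (III), for every $r>0$,
$$R_*^{-d}\log P\big(|\mathscr S|\le\omega r^dR_*^d\big)\to-kr^{-\alpha}.$$

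Let $\mathcal V=\mathbb R^d\setminus(\eta+B_a)$. Call a loop in $\mathcal V$ *free* if it lies in an unbounded component of $\mathcal V$ and is contractible in $\mathcal V$. Let $p_c$ be the critical probability of site percolation on $\mathbb Z^d$.

**Theorem 4 (quenched asymptotics).** Fix $J\ge1$ and a deterministic continuous $u_0$. The following hold $\mathbb P$-almost surely as $T\to\infty$.

**(a)** For soft traps with $H$ bounded,
$$-\log S_\eta\sim\frac\lambda J\Big(\frac{\nu\omega}d\Big)^{2/d}\frac T{(\log T)^{2/d}}.\tag{3}$$

**(b)** For hard traps with $d\ge2$ and $e^{-\nu(2a)^d}>p_c$, (3) holds if $u_0$ is free.

**(c)** For hard traps of any intensity, $-\log S_\eta\asymp T$ if $u_0$ lies in $\mathcal V$ but is not free.

For example, a planar string that encircles a single hard trap dies at an exponential rate. The density condition in (b) is used only to find short vacant paths. We do not treat the whole phase in which $\mathcal V$ percolates.

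The main tool is Theorem 7, which concerns general Gaussian fields. It also gives the Donsker–Varadhan theorem for fractional Brownian motion and its multiparameter version.

**Theorem 5.** Let $u:[0,T]^n\to\mathbb R^d$ be fractional Brownian motion of index $\gamma\in(0,1)$, and put $Q=n/\gamma$. Then the limit $k=-\lim_{T\to\infty} T^{-n}\log P(\sup|u|\le1)$ exists in $(0,\infty)$. For hard or soft traps, with $\mu$ Lebesgue measure,
$$-\log S\sim\chi(Q,k)\,T^{nd/(d+Q)}.$$

**Sources of ideas.** Our coarse-graining is in the spirit of [7] and of Sznitman's enlargement of obstacles [18]. We replace spectral theory by rearrangement and Gaussian correlation. Rearrangement was applied to the Wiener sausage by Peres and Sousi [15]. Comparing small-ball limits through correlation inequalities goes back to Li [12], and the existence of $k$ for $n=d=1$ is due to Li and Linde [13]. Deriving a quenched bound from an annealed one follows an idea of Fukushima [9].

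## 2. Gaussian tools

A *field* is a continuous centred Gaussian process $X:\mathcal T\to\mathbb R^d$ with i.i.d. coordinates. Variances always refer to one coordinate. Write $\|X\|_A=\sup_A|X|$, and define the *cost*
$$\phi_X(A,r)=-\log P(\|X\|_A\le r),$$
which is finite for $r>0$. Constants $c,C$ may change from line to line. We use four known results.

**(G1) Correlation inequality** (Royen [17]). Closed symmetric convex sets are positively correlated under any centred Gaussian measure. In particular, for jointly Gaussian fields,
$$\phi_X(A\cup A',r)\le\phi_X(A,r)+\phi_X(A',r),\qquad \phi_{X+Y}(A,r+s)\le\phi_X(A,r)+\phi_Y(A,s).$$

**(G2) Rearrangement** (Brascamp–Lieb–Luttinger [5]). For $f_i\ge0$ on $\mathbb R^d$ and real $c_{ik}$, the integral $\int\prod_if_i(\sum_kc_{ik}x_k)\,dx$ does not decrease when each $f_i$ is replaced by its symmetric decreasing rearrangement.

Given finitely many $z_i$, write $X(z_i)=\sum_kc_{ik}g_k$ with i.i.d. standard Gaussian vectors $g_k$. Their densities are already symmetric decreasing. So if $|U|=\omega r^d$, then for any $y_i\in\mathbb R^d$,
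$$P(y_i+X(z_i)\in U\ \ \forall i)\le P(|X(z_i)|\le r\ \ \forall i).$$

**(G3) Tails** (Dudley's bound and the Borell–TIS inequality, see [11]). Suppose a field on a $\delta^2\times\delta$ time-space rectangle has variance at most $v$ and increment variances at most $C(|t-s|^{1/2}+|x-y|)$. Then
$$P\big(\|X\|>C'(\sqrt\delta+\sqrt v)+r\big)\le e^{-r^2/2v}.$$

**(G4) Decoupling** ([6, Theorem 1]). Suppose all $X(z_i)$ have variance $v$, and their covariance matrix has all eigenvalues at most $pv$. Then for $f_i\ge0$,
$$E\prod_if_i(X(z_i))\le\prod_i\big(Ef_i(X(z_i))^p\big)^{1/p}.$$

We also need a form of Talagrand's small-ball bound (see [11]). Let $\mathcal N(r)$ be the covering number of $\mathcal T$ in the pseudometric $\operatorname{Var}(X(z)-X(z'))^{1/2}$.

**Lemma 6.** Let $\alpha,\alpha'>0$. Suppose $\mathcal N(r)\le A\big((\varepsilon/r)^\alpha+(\varepsilon/r)^{\alpha'}\big)$ for all $r$ below the diameter. Then $P(\operatorname{osc}X\le\varepsilon)\ge e^{-CA}$, with $C=C(d,\alpha,\alpha')$.

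*Proof.* Scale so that $\varepsilon=1$. Let $k_0$ be the least integer such that $2^{k_0}$ is at least the diameter. Take minimal $2^k$-nets for $k\le k_0$; the top net is one point. For $k<k_0$, link each point of net $k$ to a nearest point of net $k+1$.

If every link at level $k$ has increment at most $2^{-|k|/2}/12$, then $\operatorname{osc}X\le1$ almost surely. One link costs at most $C(1+k)$ for $k\ge0$, and at most $C\exp(-c2^{|k|})$ for $k<0$. By (G1) the total cost is at most the sum of these costs, which is at most $CA$. ∎

## 3. Trapping reduces to a small-ball problem

For a field $X$, put
$$\phi(R)=\phi_X(\mathcal T,R),\qquad\Phi=\inf_{R>0}\{\nu\omega R^d+\phi(R)\}.$$

Let $L$ be a positive integer and $1\le\rho\le e^L$. Call $X$ *$(L,\rho)$-rough* if $\mathcal T$ is covered by $N\le e^L$ compact *cells* and the following hold.

- **(R1)** $\operatorname{Var}X(z)\le e^L$ for all $z$.
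- **(R2)** With probability at least $1/2$, the oscillation of $X$ is at most $\rho$ on every cell.
- **(R3)** There is a random sequence $z_1,\dots,z_M$, with $M=NL^5$, such that the mean of $\sum_i\delta_{z_i}$ is at most $\mu$. Each realization splits into $N$ groups of $L^5$ points, one group in each cell, and satisfies
$$\operatorname{Var}\big(X(z_i)\mid X(z_1),\dots,X(z_{i-1})\big)\ge L^8\quad\text{for all } i.$$

**Theorem 7.** There is $C=C(d,\nu,a,b,h)$ with the following property. Let $u=f+X$, where $X$ is a field and $f$ is deterministic and continuous. Let the weight satisfy (1).

**(a)** With $s=1+\|f\|$, we have $-\log S\le\Phi+Cs(\Phi^{1/d}+s)^{d-1}$.

**(b)** If $X$ is $(L,\rho)$-rough and $L\ge C$, then, uniformly in $f$,
$$-\log S\ge\Phi-C\big(1+\Phi/L+\rho\,\Phi^{1-1/d}\big).$$

*Proof of (a).* Require that $\|X\|\le R$ and that $B_{R+\|f\|+a}$ contains no trap. This gives
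$$-\log S\le\phi(R)+\nu\omega(R+\|f\|+a)^d.$$
Choose $R$ with $\nu\omega R^d+\phi(R)\le\Phi+1$.

*Proof of (b).* By (R1), the event $|X(z)|\le1$ costs at most $C_0L$ for each $z$. Impose it at one point of each cell. Then (R2) and (G1) give $\phi(\rho+1)\le\log2+C_0LN$. Hence $\Phi\le e^{CL}$.

**Step 1: sampling.** Let $\mathcal O=\eta+B_b$. By (1), (R3) and Jensen's inequality, $w_\eta(u)$ is at most the average over the random sequence of $\exp(-h\sum_i1_{\mathcal O}(u(z_i)))$. So fix a realization and put $X_i=X(z_i)$ and $Y_i=u(z_i)$. It suffices to bound $\mathbb E\Sigma_\eta$, where
$$\Sigma_\eta=E\exp\Big(-h\sum_i1_{\mathcal O}(Y_i)\Big).$$

**Step 2: enlarging the traps.** Fix $\eta$. Tile $\mathbb R^d$ by cubes of volume $L^2$, and let $D$ be the union of the cubes that contain a trap. The set $\mathcal O$ fills a fraction at least $cL^{-2}$ of each such cube.

Let $P_i$ denote probability conditional on $Y_1,\dots,Y_{i-1}$. Under $P_i$, the vector $Y_i$ is Gaussian with covariance $\sigma^2\mathrm{Id}$, where $\sigma\ge L^4$. Consider a cube that comes within distance $L\sigma$ of the mean. Its diameter is at most $\sqrt dL^2$, so the logarithm of the density varies by at most $C/L$ on it. Therefore
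$$P_i(Y_i\in\mathcal O)\ge c_1L^{-2}\big(P_i(Y_i\in D)-Ce^{-L^2/4}\big).$$

Choose $\beta=c_2L^{-2}$ so that $e^\beta-1\le(1-e^{-h})c_1L^{-2}$. We have the pointwise bound
$$e^{\beta1_D-h1_{\mathcal O}}\le1+(e^\beta-1)1_D-(1-e^{-h})1_{\mathcal O}.$$
So the left side, evaluated at $Y_i$, has conditional mean at most $1+Ce^{-L^2/4}$. Since $M\le L^5e^L$, iteration gives
$$E\exp\sum_i\big(\beta1_D(Y_i)-h1_{\mathcal O}(Y_i)\big)\le2.$$
Put $k=\Phi/\beta$. The event $\#\{i:Y_i\in D\}>k$ contributes at most $2e^{-\Phi}$ to $\Sigma_\eta$.

**Step 3: the empty cubes.** Since $\Phi\le e^{CL}$, (R1) gives $P(\max_i|X_i|>e^{C_1L})\le e^{-\Phi}$ for a suitable $C_1$. Let $\mathcal Q$ be the deterministic family of cubes within distance $e^{C_1L}$ of some $f(z_i)$. It has at most $e^{CL}$ members. Let $U=U(\eta)$ be the union of its trap-free members. By Step 2,
$$\Sigma_\eta\le3e^{-\Phi}+P\big(\#\{i:Y_i\notin U\}\le k\big).\tag{4}$$
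Cubes are empty independently, each with probability $e^{-\nu L^2}$. So with $\theta=C_2/L$ and $C_2$ large,
$$\mathbb Ee^{(1-\theta)\nu|U|}\le\big(1+e^{-\theta\nu L^2}\big)^{\#\mathcal Q}\le e.\tag{5}$$

**Step 4: replacing $U$ by a ball.** Define $r$ by $|U|=\omega r^d$. Let $I\subset\{1,\dots,M\}$ be an auxiliary random set that contains each index independently with probability $p=L^{-3}$. It avoids a given set of at most $k$ indices with probability at least $(1-p)^k\ge e^{-C\Phi/L}$. Using (G2),
$$\begin{aligned}P\big(\#\{i:Y_i\notin U\}\le k\big)&\le e^{C\Phi/L}E_I\,P(Y_i\in U\ \forall i\in I)\\&\le e^{C\Phi/L}E_I\,P(|X_i|\le r\ \forall i\in I).\end{aligned}\tag{6}$$

**Step 5: restoring the whole field.** Let $m(I)$ be the number of groups that $I$ misses. Consider three constraints:

- $|X_i|\le r$ for all $i\in I$;
- $|X|\le1$ at one chosen point of each missed group;
- the event in (R2).

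Together they force $\|X\|\le r+2\rho$. By (G1),
$$P(|X_i|\le r\ \forall i\in I)\le2e^{C_0Lm(I)}e^{-\phi(r+2\rho)}.$$
Groups are missed independently, each with probability $(1-p)^{L^5}\le e^{-L^2}$. Hence
$$E_Ie^{C_0Lm(I)}\le(1+e^{C_0L-L^2})^N\le2.$$
Combining this with (4) and (6),
$$\Sigma_\eta\le3e^{-\Phi}+4e^{C\Phi/L}e^{-\phi(r+2\rho)}.\tag{7}$$

**Step 6: averaging over the traps.** Let $r_0=(\Phi/\nu\omega)^{1/d}$. We claim that for all $r\ge0$,
$$\nu\omega r^d+\phi(r+2\rho)\ge\Phi-2d\nu\omega\rho\,r_0^{d-1}.$$
If $r+2\rho\le r_0$, this follows from the definition of $\Phi$ at $R=r+2\rho$. Otherwise $r\ge(r_0-2\rho)_+$, and the first term alone suffices. Since $\phi\ge0$, the claim gives
$$e^{-\phi(r+2\rho)}\le e^{(1-\theta)\nu|U|}\exp\big(-(1-\theta)(\Phi-C\rho\Phi^{1-1/d})\big).$$
Insert this in (7) and apply (5). ∎

## 4. Small balls for the string

Let $X^0$ be the string started from $0$. Let $X^{\rm eq}$ be the string started from $\mathsf B-\bar{\mathsf B}$, where $\mathsf B$ is a Brownian bridge and a bar denotes the spatial average. By translation invariance of $\eta$, subtracting $\bar{\mathsf B}$ does not change $S$. Write $G_t$ for the heat semigroup on $\mathbb T_J$. In this section $X$ is either of these two fields.

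### 4.1 Covariances

The centre of mass $\bar X$ is a standard Brownian motion divided by $\sqrt J$. The other Fourier modes are Ornstein–Uhlenbeck processes of rate $\xi^2/2$, where $\xi\in(2\pi/J)\mathbb Z$. They are stationary for $X^{\rm eq}$. The covariance at time $t$ is $J^{-1}\sum_\xi v_t(\xi)e^{i\xi(x-y)}$, where $v_t(0)=t$ and, for $\xi\neq0$,
$$v_t^0(\xi)=\int_0^te^{-\xi^2s}ds\asymp\min(t,\xi^{-2}),\qquad v_t^{\rm eq}(\xi)=\xi^{-2}.$$

For $X^{\rm eq}$ the increment variance is
$$\frac{|t-s|}J+\frac2J\sum_{\xi\ne0}\xi^{-2}\big(1-e^{-\xi^2|t-s|/2}\cos\xi(x-y)\big).$$
For $X^0$ it is smaller, because $X^{\rm eq}$ is $X^0$ plus an independent field. Comparing sums with integrals gives
$$\operatorname{Var}\big(X(t,x)-X(s,y)\big)\le C\big(|x-y|+|t-s|^{1/2}+|t-s|/J\big),\tag{8}$$
$$\operatorname{Var}X^0(t,x)=\sqrt{t/\pi}+O(t/J).\tag{9}$$
The *shape* $X-\bar X$ satisfies (8) without the last term, and its variance is at most $CJ$.

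Now sample $X(t,\cdot)$ at $n$ equally spaced points, with spacing $\Delta=J/n$. The covariance matrix is circulant, with eigenvalues
$$\Delta^{-1}\sum_{\xi\in\xi_0+(2\pi/\Delta)\mathbb Z}v_t(\xi).$$
Each class contains a nonzero $\xi$ with $|\xi|\le2\pi/\Delta$. Using that term for the lower bound and an integral comparison for the upper bound, every eigenvalue $\mathsf e$ satisfies
$$c\min(\Delta,t/\Delta)\le\mathsf e\le t/\Delta+C\sqrt t\ \ \text{ for }X^0,\qquad \mathsf e\ge c\Delta\ \ \text{ for }X^{\rm eq}.\tag{10}$$
The smallest eigenvalue is a lower bound for the variance of each sampled value given the others.

### 4.2 Asymptotics

Let $\psi(t,j)$ be the cost of $X$ at radius $1$ on $[0,t]\times\mathbb T_j$. Parabolic scaling gives
$$\phi(R)=\psi(T/R^4,J/R^2).\tag{11}$$

**Proposition 8.**

(a) $\psi(t,j)\le C(t/j+tj+j)$ for all $t,j>0$.

(b) $\psi(t,j)\ge c(t/j+tj+j)-C$, provided $X=X^{\rm eq}$ or $t\ge1$.

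(c) If $j\to0$ and $t/j\to\infty$, then $\psi\sim\lambda t/j$.

(d) If $X=X^{\rm eq}$, $t\to0$ and $j\to\infty$, then $\psi\sim\lambda j$.

(e) If $t,j\to\infty$, then $\psi\sim\kappa tj$, with the same $\kappa\in(0,\infty)$ for both fields.

Theorem 1 follows from (e) and (11).

*Proof.* **(a)** By (8),
$$\mathcal N(r)\le C\Big(1+\frac j{r^2}\Big)\Big(1+\frac t{r^4}+\frac t{jr^2}\Big),$$
and the squared diameter is at most $C(j+t/j)$. Also $2t/r^4\le t/(jr^2)+tj/r^6$. So below the diameter,
$$\mathcal N(r)\le C\big((j+t/j)r^{-2}+tjr^{-6}\big).$$
Apply Lemma 6, noting that $\|X\|\le\operatorname{osc}X$ because $X(0,\cdot)$ has average zero.

For (b)–(d) we use a classical fact. Keeping a Brownian motion or bridge of duration $s$ in $B_r$ has cost asymptotic to $\lambda s/r^2$ as $s\to\infty$.

**(b)** Confining the string confines its centre of mass, so $\psi\ge ct/j-C$. This suffices if $j\le1$.

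If $t,j\ge1$, sample $\lfloor j\rfloor$ equally spaced points at each positive integer time. By the Markov property and (10), each value has variance at least $c$ given the earlier ones. It therefore lies in $B_1$ with conditional probability at most $1-c$. Hence $\psi\ge ctj\ge cj$.

If $t\le1\le j$ and $X=X^{\rm eq}$, the same argument at time $0$ gives $\psi\ge cj\ge ctj$.

**(c)** The centre of mass gives the lower bound. Fix $\delta>0$. By (G3) and (G1), the shape has cost at most $C\lceil t/j^2\rceil e^{-c\delta^2/j}=o(t/j)$ at radius $\delta$. So $\psi\le(\lambda(1-\delta)^{-2}+o(1))\,t/j$. Let $\delta\to0$.

**(d)** Fix $\delta>0$. By (G3) and (G1), the field $X(s,x)-X(0,x)$ has cost at most $C\lceil j/\sqrt t\rceil e^{-c\delta^2/\sqrt t}=o(j)$ at radius $\delta$. The event $|\bar{\mathsf B}|\le\delta$ costs $O(\log j)$. So $Y(s,x)=X(s,x)-\mathsf B(x)$ has cost $o(j)$ at radius $2\delta$. Apply (G1) to $X=\mathsf B+Y$ and to $\mathsf B=X-Y$, then let $\delta\to0$.

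**(e)** Let $\overline\kappa$ and $\underline\kappa$ be the upper and lower limits of $\psi/(tj)$, taken over both fields. By (a) and (b) they lie in $(0,\infty)$. By (11), using radius $r$ instead of $1$ multiplies them by $r^{-6}$.

*A finite-range approximation.* Let $p(s,y)$ be the heat kernel on $\mathbb R$, set equal to $0$ for $s\le0$. Let $\zeta$ be smooth, supported in $[-1,1]^2$, and equal to $1$ near the origin. For $K\ge1$ put
$$g(s,y)=p(s,y)\,\zeta(s/K^2,y/K),\qquad Z=g*\dot W,$$
where the noise lives on $\mathbb R\times\mathbb T_j$ and $j>4K$.

Over any arc of length at most $j-2K$, the field $Z$ has the same law as the analogous stationary field on $\mathbb R^2$. Let $F(t,j)$ be the cost of that planar field on $[0,t]\times[0,j]$ at radius $1$. By (G1),
$$F(t,j)\le\lceil t/t_0\rceil\lceil j/j_0\rceil F(t_0,j_0).$$
So $F(t,j)/(tj)$ converges to its infimum $\kappa_K$ as $t,j\to\infty$.

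Let $A=[K^2,t]\times\mathbb T_j$. The cost $\phi_Z(A,1)$ is at least $F(t-K^2,j-2K)$, and exceeds it by at most $F(t,2K)=O(t)$. Thus $\phi_Z(A,1)/(tj)\to\kappa_K$.

*The remainder.* Let $Y=X-Z$ on $A$, and first take $K=1$. For $X^0$, the field $Y$ is the convolution of the smooth kernel $q=p(1-\zeta)$ with the noise after time $0$.

The periodization of $\nabla q$ is bounded in $L^2(\mathbb R\times\mathbb T_j)$, uniformly in $j\ge1$. Indeed, $|\nabla q(s,y)|\le Ce^{-|y|}$ for $s\le1$. By Parseval's identity, the region $s\ge1$ contributes
$$j^{-1}\sum_{\xi\ne0}(1+\xi^2/4)e^{-\xi^2}\le C$$
to the squared norm. For $X^{\rm eq}$ there is an extra term $G_su_0$, and the same sum bounds the variance of its gradient for $s\ge1$. Scaling back to general $K$,
$$\operatorname{Var}\big(Y(s,x)-Y(s',x')\big)^{1/2}\le C\big(K^{-3/2}|s-s'|+K^{-1/2}|x-x'|\big).$$

So $\mathcal N(r)\le C\big((t+j)/r+tj/(Kr)^2\big)$ below the diameter. The event $|Y(K^2,0)|\le\delta/2$ costs $O(\log j)$. Lemma 6 and (G1) now give
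$$\limsup\phi_Y(A,\delta)/(tj)\le C(K\delta)^{-2}.$$

*Conclusion.* By (a), confining $X$ on the initial strip $[0,K^2]\times\mathbb T_j$ costs $O(j)=o(tj)$. Applying (G1) to $X=Z+Y$ and to $Z=X-Y$ gives
$$(1+\delta)^{-6}\,\overline\kappa\le\kappa_K+C(K\delta)^{-2}\le(1-\delta)^{-6}\,\underline\kappa+2C(K\delta)^{-2}.$$
Let $K\to\infty$ and then $\delta\to0$. ∎

## 5. The annealed phase diagram

**Lemma 9.** Let $T,J\ge1$ with $TJ$ large, and put $L=\lceil\log^2(TJ)\rceil$. Then $X^{\rm eq}$ is $(L,L^{25})$-rough. So is $X^0$ if $T\ge L^{23}$.

*Proof.* **Case $T\ge L^{23}$.** Put
$$\tau=\frac T{L^5\lfloor T/L^{23}\rfloor}\in[L^{18},2L^{18}],\qquad\Delta=\frac J{\max(1,\lfloor J/L^9\rfloor)}.$$
The cells are the $L^5\tau\times\Delta$ rectangles tiling $\mathcal T$. The sample points are $(s+i\tau,x+k\Delta)$ for $0\le i<T/\tau$ and $0\le k<J/\Delta$, ordered by time first. Here $(s,x)$ is uniform on $[\tau/2,\tau]\times[0,\Delta]$. Their mean measure has density at most $2/(\tau\Delta)\le1$.

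Given the string up to the time of the previous row (time $0$ for the first row), a row is a known vector plus a row of $X^0$ at a time at least $\tau/2$. Its conditional variances are at least $cL^9\ge L^8$. This follows from (10) if $J\ge L^9$. If $J<L^9$, the row is a single point, whose variance is at least $\tau/(2J)$.

**Case $T<L^{23}$ and $X=X^{\rm eq}$.** Now $J\ge L^{14}$. Put $\Delta=J/(L^5\lfloor J/L^{14}\rfloor)\in[L^9,2L^9]$. The cells are products of $[0,T]$ with arcs of length $L^5\Delta$. Sample one row of spacing $\Delta$, at a uniform time and with a uniform offset. Then (10) gives (R3).

In both cases $N\le TJ$ and all variances are at most $CTJ$, so (R1) holds. For (R2), tile $\mathcal T$ by at most $4TJ$ rectangles with sides in $[\frac12,1]$. By (G3), with probability tending to one, $X$ oscillates by at most $L$ on all of them. Two points of a cell are joined by a chain of at most $CL^{23}$ such rectangles, which gives (R2). ∎

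### Proof of Theorem 2, except (III′)

Assume that $X=X^{\rm eq}$, or that $X=X^0$ and $T\ge J^{4/(d+2)}$. For small $c>0$, Proposition 8(b) and (11) give $\phi((TJ)^c)\ge\sqrt{TJ}$ when $TJ$ is large. So $\Phi$ grows at least like a power of $TJ$, while $L$ and $\rho$ are polylogarithmic. Theorem 7 and Lemma 9 yield
$$-\log S\sim\Phi .\tag{12}$$
Proposition 8(a),(b) now give (2).

Fix $r>0$ and take $R=rR_*$ in (11). The three regimes correspond to the three limits in Proposition 8:

| Regime | $R_*$ | Behaviour of $(t,j)$ | Part |
|---|---|---|---|
| (I) | $(T/J)^{1/(d+2)}$ | $j\to0,\ t/j\to\infty$ | (c) |
| (II) | $(TJ)^{1/(d+6)}$ | $t,j\to\infty$ | (e) |
| (III) | $J^{1/(d+2)}$ | $t\to0,\ j\to\infty$ | (d) |

In each case $\phi(rR_*)/R_*^d\to kr^{-\alpha}$. Since $\phi$ is monotone, it follows that $\Phi/R_*^d\to\chi(\alpha,k)$.

For fixed $J$ and deterministic $u_0$, apply Theorem 7 with $f=G_tu_0$, noting that $\|f\|\le\|u_0\|$. ∎

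The uniformity in Theorem 7(b) also gives the following, for fixed $J$ and any weight satisfying (1):
$$\sup_{u_0}S\le\exp\big(-(\chi(2,\lambda)-o(1))(T/J)^{d/(d+2)}\big).\tag{13}$$

### Proof of (III′)

Put $\Lambda=\log(J/T^{(d+2)/4})$, which tends to infinity, and $R^2=2\Lambda\sqrt{T/\pi}$. Then $J/\sqrt T=T^{d/4}e^\Lambda$. Fix $\varepsilon\in(0,\frac12)$.

*Lower bound on $S$.* By (9) and (G3), on a $T\times\sqrt T$ rectangle, $|X^0|$ exceeds $(1+\varepsilon)R$ with probability at most $e^{-\Lambda}$. By (G1), $\phi((1+\varepsilon)R)\le CT^{d/4}=o(R^d)$. Theorem 7(a) gives
$$-\log S\le\big((1+\varepsilon)^d+o(1)\big)\nu\omega R^d.$$

*Upper bound on $S$.* Sample $n=\lfloor J/\sqrt T\rfloor$ equally spaced points, with a uniform offset, at a uniform time in $[(1-\varepsilon)T,T]$. Their mean measure is at most $\mu/\varepsilon$. As in Step 1 of Theorem 7, it suffices to bound $\mathbb EE\exp(-\varepsilon h\sum_i1_{\mathcal O}(X_i))$ for each realization.

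By (9) and (10), (G4) applies with a constant $p$. By (9), the density of $X_1$ on $B=B_{(1-\varepsilon)R}$ is at least $cT^{-d/4}e^{-(1-\varepsilon)\Lambda}$. Hence
$$E\exp\Big(-\varepsilon h\sum_i1_{\mathcal O}(X_i)\Big)\le e^{-c_\varepsilon nP(X_1\in\mathcal O)}\le\exp\big(-c_\varepsilon' e^{\varepsilon\Lambda}|\mathcal O\cap B|\big).$$

Let $v$ be the volume of a cube of diameter $b$. The ball $B$ contains $m=(1-o(1))|B|/v$ disjoint such cubes, and a cube that contains a trap lies inside $\mathcal O$. Therefore
$$S\le(e^{-\nu v}+o(1))^m=e^{-(1-o(1))\nu|B|}.$$
Let $\varepsilon\to0$ in both bounds. ∎

### Proof of Corollary 3

For the lower bound, confine $X$ to $B_{rR_*-a}$. For the upper bound, Markov's inequality gives
$$P(|\mathscr S|\le\omega r^dR_*^d)\le e^{\nu\omega r^dR_*^d}\,Ee^{-\nu|\mathscr S|}.$$
Choose $\nu$ so that $r$ is the minimizer defining $\chi(\alpha,k)$, and apply Theorem 2. ∎

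## 6. The quenched theorem

In this section constants may depend on $J$, $u_0$ and $H$. Put $R_n=(d\log n/\nu\omega)^{1/d}$, so that the right side of (3) is $\lambda T/(JR_T^2)$. Throughout, $n$ runs through the powers of $2$ and $n/2\le T\le n$. Fix $\varepsilon\in(0,\frac12)$.

### 6.1 The upper bound on $S_\eta$ in (a) and (b)

We may replace the weight by the right side of (1), which is multiplicative in time. Define $t$ by
$$\lambda t/(JR_n^2)=\tfrac12d^2\log n.$$
Then $R_n$ minimizes $\nu\omega R^d+\lambda t/(JR^2)$, and so
$$\chi(2,\lambda)(t/J)^{d/(d+2)}=(d+d^2/2)\log n.$$

Choose $t_0=C\log n$ such that $\|G_sf-\bar f\|\le b/4$ whenever $s\ge t_0$ and $\|f\|\le n$. Note that $t_0=o(t)$. Take a $b/4$-net of $B_n$ with at most $Cn^d$ points. For each point $y$ of the net, put
$$q_y=E\exp\big(-h\,\big|\{(s,x)\in[t_0,t]\times\mathbb T_J:\ y+X^0(s,x)\in\eta+B_{b/2}\}\big|\big).$$
A string started from $f$ with $\|f\|\le n$ is within $b/2$ of some $y+X^0$ after time $t_0$. Its survival probability over $[0,t]$ is therefore at most $\max_yq_y$.

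The Markov property at time $t_0$ and (13) give $\mathbb Eq_y\le n^{-d-d^2/2+o(1)}$. By Markov's inequality and Borel–Cantelli, almost surely for large $n$,
$$\max_yq_y\le n^{-(1-\varepsilon)d^2/2}=\exp\big(-(1-\varepsilon)\lambda t/(JR_n^2)\big).$$

By (G3), the string leaves $B_n$ before time $n$ with probability at most $Cne^{-cn}$. Applying the Markov property at multiples of $t$,
$$S_\eta\le Cne^{-cn}+\exp\big(-(1-\varepsilon)\lambda t\lfloor T/t\rfloor/(JR_n^2)\big).$$
Since $t=o(T)$ and $R_n\sim R_T$, letting $\varepsilon\to0$ gives the required bound. It holds at every intensity.

### 6.2 The lower bound in (a)

Suppose that $g(0,\cdot)=u_0$ and $(\partial_t-\frac12\partial_x^2)g=F\in L^2$. The Cameron–Martin formula and Jensen's inequality give, for every symmetric Borel set $\mathcal K$,
$$P(u-g\in\mathcal K)\ge e^{-\|F\|_2^2/2}\,P(X^0\in\mathcal K).\tag{14}$$

Put $m=n^{1-\varepsilon}$ and $r=(1-2\varepsilon)^{1/d}R_n$. Choose $m^{d-o(1)}$ candidate points $y\in B_m$ at mutual distance at least $\log^3n$. The balls $y+B_r$ are trap-free independently, each with probability $n^{-d(1-2\varepsilon)}$. The probability that none is trap-free is at most $\exp(-n^{d\varepsilon-o(1)})$. So almost surely, for large $n$, some $y+B_r$ is trap-free. Poisson tail bounds also show that, almost surely for large $n$, the potential $\sum_{y'\in\eta}H(\cdot-y')$ is at most $C\log n$ on $B_n$.

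Take $g(s,\cdot)=G_su_0+y\min(s/m,1)$, so that $\|F\|_2^2\le Jm$. Put $r'=r-a-1-\|u_0\|$. If $\|u-g\|\le r'$, the string stays in $B_n$ and meets no trap after time $m$. By (14) and Proposition 8(c),
$$-\log S_\eta\le Cm\log n+\psi(T/r'^4,J/r'^2)=(1+o(1))\frac{\lambda T}{Jr^2}.$$
Let $\varepsilon\to0$. ∎

### 6.3 The lower bound in (b)

Choose $\ell>2a$ with $e^{-\nu\ell^d}>p_c$. Call $z\in\ell\mathbb Z^d$ *open* if $z+[-\ell/2,\ell/2)^d$ contains no trap. This is supercritical Bernoulli site percolation. Its open polygonal paths stay at distance at least $\ell/2>a$ from $\eta$. We use three standard facts.

1. There is a unique infinite open cluster. The cluster of a given site is finite with radius at least $k$ with probability at most $Ce^{-ck}$ [10].
2. Almost surely, for each $z_0$ in the infinite cluster, the graph distance from $z_0$ to a site $y$ of that cluster is $O(|y|)$ as $|y|\to\infty$ ([4]; see [8] for site models).
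3. Almost surely, $\mathcal V$ has at most one unbounded component [14].

Choose the candidates of §6.2 in $\ell\mathbb Z^d$. Require in addition that the cluster of $y$ reaches distance $\log^2n$. Both requirements are decreasing in $\eta$, so by Harris's inequality they hold together with probability at least $cn^{-d(1-2\varepsilon)}$. Different candidates are still independent. By fact 1 and Borel–Cantelli, almost surely for large $n$ there is a trap-free ball $y+B_r$ with $y\in B_m$ in the infinite cluster.

Fix $z_0$ in that cluster, and suppose that $u_0$ is free. Define $g$ in three stages.

- Follow $G_su_0$ up to a time $s_0>0$ so small that the loop stays in $\mathcal V$.
- In one unit of time, deform this smooth loop smoothly within $\mathcal V$ to the constant loop $z_0$. This is possible by freeness and fact 3, because a homotopy in an open set can be smoothed.
- Move the constant loop at unit speed along a shortest open path to $y$, and then leave it there.

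By fact 2, the arrival time and $\|F\|_2^2$ are at most $C(\eta)m$. Moreover $g$ stays at distance at least $2\delta$ from $\eta+B_a$, where $\delta=\delta(\eta)>0$ does not depend on $n$.

The string survives if $|u-g|\le\delta$ until the arrival time and $|u-g|\le r-a-1$ throughout. By (14), (G1) and Proposition 8(a),(c),
$$-\log S_\eta\le C(\eta)m+(1+o(1))\frac{\lambda T}{Jr^2}.$$
Let $\varepsilon\to0$. ∎

### 6.4 Proof of (c)

Take $g(s,\cdot)=G_{\min(s,s_0)}u_0$, with $s_0$ as above. Then $\|F\|_2^2\le C(\eta)T$. So (14) and Proposition 8(a) give $S_\eta\ge e^{-C(\eta)T}$.

If $u_0$ lies in a bounded component of $\mathcal V$, survival confines the centre of mass to a bounded set. This has exponentially small probability.

Suppose now that $u_0$ is not contractible in $\mathcal V$. While the string survives, its evolution is a homotopy in $\mathcal V$, so it remains non-contractible.

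Choose $t_1$ such that $\|G_{t_1}f\|\le\frac12\|f\|$ whenever $\bar f=0$. Let $Y_k$ be the shape at time $kt_1$, and put $N=\lfloor T/t_1\rfloor$. Then
$$\|Y_{k+1}\|\le\tfrac12\|Y_k\|+\zeta_k,$$
where the $\zeta_k$ are i.i.d. with Gaussian tails. So for a suitable constant $K$, outside an event of probability $e^{-cN}$,
$$\sum_{k<N}\|Y_k\|\le2\|Y_0\|+2\sum_{k<N}\zeta_k\le KN.$$
In that case $\|Y_k\|\le2K$ for at least $N/2$ indices $k<N$.

Suppose the string is alive at such an index. The ball of radius $2K$ about its centre of mass contains the loop, so that ball is not contained in $\mathcal V$. Hence some trap lies within distance $2K+a$ of the centre. Given the past, $u((k+1)t_1,0)$ is Gaussian, with fixed variance and with mean within distance $K$ of the centre. It lands within distance $a$ of that trap with probability at least $c$.

Applying this at the successive such indices gives $S_\eta\le e^{-cN}+(1-c)^{N/2}$. ∎

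## 7. Fractional Brownian fields: proof of Theorem 5

Here $X=u$, with $X(0)=0$ and $\operatorname{Var}(X(z)-X(z'))=|z-z'|^{2\gamma}$. Pitt [16] proved that
$$\operatorname{Var}\big(X(z)\mid X(z'):|z'-z|\ge r\big)\ge cr^{2\gamma}\qquad(0<r\le|z|).\tag{15}$$
Let $F(T)=\phi_X([0,T]^n,1)$. By self-similarity, $\phi(R)=F(TR^{-1/\gamma})$. Sampling on a unit grid and using (15) gives $\liminf F(T)/T^n>0$.

*Existence of $k$.* Cover $[0,T]^n$ by $m=\lceil T/T_0\rceil^n$ cubes of side $T_0$. The set of their lower corners contains $0$. Below its diameter, its covering numbers satisfy
$$\mathcal N(r)\le\min(m,CT^nr^{-Q})\le C(mT^n)^{1/2}r^{-Q/2}.$$
By Lemma 6, keeping $X$ in $B_\delta$ at all these corners costs at most $C_\delta T^nT_0^{-n/2}$. On each cube, keeping $X$ within distance $1$ of its corner value costs $F(T_0)$. By (G1),
$$(1+\delta)^{-Q}\limsup_{T\to\infty}\frac{F(T)}{T^n}\le\frac{F(T_0)}{T_0^n}+C_\delta T_0^{-n/2}.$$
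Take the lower limit as $T_0\to\infty$, and then let $\delta\to0$. This shows that $k=\lim F(T)/T^n$ exists and is finite. With $R_*=T^{n/(d+Q)}$ we get $\phi(rR_*)/R_*^d\to kr^{-Q}$, and so $\Phi\sim\chi(Q,k)R_*^d$.

*Roughness.* Put $L=\lceil\log^2T\rceil$. Choose a mesh $\Delta\in[L^{5/\gamma},2L^{5/\gamma}]$ such that $T/(L^5\Delta)$ is an integer. Take as cells the rows of $L^5$ consecutive mesh cubes. Sample one point in each mesh cube, with a common offset that is uniform on $[\Delta/2,\Delta]^n$.

By (15), the conditional variances are at least $cL^{10}\ge L^8$, which gives (R3). Condition (R1) is clear. Dudley's bound and the Borell–TIS inequality give (R2) with $\rho=L^C$. Theorem 7 now yields $-\log S\sim\Phi$. ∎

## References

1. S. Athreya, M. Joseph, C. Mueller, *Sausage volume of the random string and survival in a medium of Poisson traps*, arXiv:2212.03166.
2. S. Athreya, M. Joseph, C. Mueller, *Survival of a long random string among hard Poisson traps*, arXiv:2603.10320.
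3. S. Athreya, M. Joseph, C. Mueller, *Small ball probabilities and a support theorem for the stochastic heat equation*, Ann. Probab. 49 (2021); arXiv:2006.07978.
4. P. Antal, A. Pisztora, *On the chemical distance for supercritical Bernoulli percolation*, Ann. Probab. 24 (1996).
5. H. J. Brascamp, E. H. Lieb, J. M. Luttinger, *A general rearrangement inequality for multiple integrals*, J. Funct. Anal. 17 (1974).
6. W.-K. Chen, N. Dafnis, G. Paouris, *Improved Hölder and reverse Hölder inequalities for Gaussian random vectors*, Adv. Math. 280 (2015).
7. M. D. Donsker, S. R. S. Varadhan, *Asymptotics for the Wiener sausage*, Comm. Pure Appl. Math. 28 (1975).
8. A. Drewitz, B. Ráth, A. Sapozhnikov, *On chemical distances and shape theorems in percolation models with long-range correlations*, J. Math. Phys. 55 (2014).
9. R. Fukushima, *From the Lifshitz tail to the quenched survival asymptotics in the trapping problem*, Electron. Commun. Probab. 14 (2009); arXiv:0905.4436.
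10. G. Grimmett, *Percolation*, 2nd ed., Springer, 1999, Chapters 7–8.
11. M. Ledoux, *Isoperimetry and Gaussian analysis*, in Lecture Notes in Math. 1648, Springer, 1996.
12. W. V. Li, *A Gaussian correlation inequality and its applications to small ball probabilities*, Electron. Commun. Probab. 4 (1999).
13. W. V. Li, W. Linde, *Existence of small ball constants for fractional Brownian motions*, C. R. Acad. Sci. Paris 326 (1998).
14. R. Meester, R. Roy, *Uniqueness of unbounded occupied and vacant components in Boolean models*, Ann. Appl. Probab. 4 (1994).
15. Y. Peres, P. Sousi, *An isoperimetric inequality for the Wiener sausage*, Geom. Funct. Anal. 22 (2012); arXiv:1103.6059.
16. L. D. Pitt, *Local times for Gaussian vector fields*, Indiana Univ. Math. J. 27 (1978).
17. T. Royen, *A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions*, Far East J. Theor. Stat. 48 (2014).
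18. A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.
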